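\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title{\textsc{The nonautonomous Hopf bifurcation:\\ all parameters, and the effect of shear}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostopoulou, J\"ager and Keller verified Arnold's two-step scenario for
the nonautonomous Hopf bifurcation in a class of planar skew products which
preserve rays. We determine the attractor of these models in every dimension
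and at every parameter, including the critical ones. Under a mild condition
on the nonlinearity, each fibre is a closed ball in an explicit subspace,
whatever the forcing. For random forcing this subspace is almost surely the
unstable Oseledets space. The four questions raised by these authors are
answered.

We then show that the description breaks down when rays are not preserved.
For an i.i.d.\ cocycle, any non-zero shear turns the split-off `torus' into
a set whose fibres are indecomposable continua, on a whole parameter interval
after the second bifurcation. For the Hopf normal form with small shear, this
interval is optimal.
\medskip

\noindent\emph{2020 Mathematics Subject Classification.} 37H20, 39A28, 37E45.

\noindent\emph{Keywords:} Skew products, random attractors, nonautonomous Hopf
bifurcation, indecomposable continua.
\end{abstract}

\section{Introduction}

Under external forcing, the two Lyapunov exponents of a planar equilibrium
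need not cross zero together. Arnold \cite[Chapter 9.4]{Arn} proposed that the
Hopf bifurcation then proceeds in two steps, the second of which produces an
invariant `torus'. Whether the fibres of this set are circles is a natural
question, and the computations of Keller and Ochs \cite{KO} suggest that they
may be more complicated.

Anagnostopoulou, J\"ager and Keller \cite{AJK} established the scenario for
models going back to \cite{GOPY}. There the typical fibre of the attractor is
first a point, then a segment and finally a disk. Their description is
incomplete at the critical parameters and, for deterministic forcing, between
them. N\'u\~nez and Obaya \cite{NO} later studied related planar flows, linear
near the origin, in terms of the Sacker--Sell spectrum. In both works the
fibre maps send rays to rays. We have two aims: to complete the description of
the models of \cite{AJK}, in any dimension, and to decide whether it survives
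when rays are bent. It does not.

Let $\gamma:\Theta\to\Theta$ be a bijection, $A:\Theta\to\mathrm{GL}(d,\R)$
and $\beta>0$. We consider the skew product over $\gamma$ with fibre maps
\begin{equation}\label{e.model}
 f_{\beta,\theta}(v)=h(\beta|v|)\,A(\theta)\frac{v}{|v|},\qquad
 f_{\beta,\theta}(0)=0 .
\end{equation}
Throughout, we assume the following.
\begin{itemize}
\item[\bf(H)] $h:[0,\infty)\to[0,\infty)$ is continuous, bounded and strictly
increasing, and $h(x)/x$ is strictly decreasing with limit $1$ at $0$.
\end{itemize}
This is weaker than the smoothness and concavity required in \cite{AJK}. We
write $f^n_{\beta,\theta}$ for the fibre maps of the iterates and
$A_n(\theta)$, $n\in\Z$, for the linear cocycle. The fibres of the
\emph{global attractor} are
\begin{equation}\label{e.attractor}
 \cA_\beta(\theta)=\bigcap_{n\ge1}f^n_{\beta,\gamma^{-n}\theta}(\R^d).
\end{equation}
A \emph{star ball} in a subspace $V$ is a set
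$\{0\}\cup\{re\mid e\in V,\ |e|=1,\ 0\le r\le R(e)\}$ with $R$ continuous and
strictly positive. It is a closed topological ball of dimension $\dim V$.

For \emph{deterministic forcing} we need no assumption on $\gamma$ or $A$, but
one more on $h$.
\begin{itemize}
\item[\bf(D)] For some $p>0$, the quotient $(x-h(x))/x^{1+p}$ has a positive
finite limit as $x\to0$.
\end{itemize}
This holds if $h$ is $\mathcal C^2$ with $h''(0)<0$, or if $h$ is analytic at
$0$. Let
\[
 S_{\beta,\theta}(v)=\sum_{k\ge1}\big(\beta^{1-k}|A_{-k}(\theta)v|\big)^p,
 \qquad V_\beta(\theta)=\{v\in\R^d\mid S_{\beta,\theta}(v)<\infty\}.
\]

\begin{thm}\label{t.det}
Assume (H) and (D). There is $C>1$, depending only on $h$, such that the
following hold for every $\theta\in\Theta$ and every $\beta>0$.
\begin{itemize}
\item[(a)] $\cA_\beta(\theta)$ is a star ball in the subspace
$V_\beta(\theta)$, and
\[\{S_{\beta,\theta}<1/C\}\subseteq\cA_\beta(\theta)\subseteq\{S_{\beta,\theta}\le C\}.\]
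\item[(b)] For $v\ne0$ and $n\ge1$, the number $|f^n_{\beta,\theta}(v)|^p$
agrees up to a factor in $[1/C,C]$ with
\[
 \frac{(\beta^n|A_n(\theta)v|)^p}{1+\sum_{k=0}^{n-1}(\beta^{k+1}|A_k(\theta)v|)^p}\,.
\]
\end{itemize}
\end{thm}

For \emph{random forcing} we drop (D) and assume the following instead.
\begin{itemize}
\item[\bf(R)] $\gamma$ is bi-measurable and preserves an ergodic probability
measure $m$, the map $A$ is measurable, and $\log\|A^{\pm1}\|\in L^1(m)$.
\end{itemize}
Let $\lambda_1>\dots>\lambda_\ell$ be the Lyapunov exponents, with Oseledets
spaces $E_1,\dots,E_\ell$, and put
\[
 E^u_\beta=\bigoplus_{\lambda_i+\log\beta>0}E_i,\qquad
 E^{cs}_\beta=\bigoplus_{\lambda_i+\log\beta\le0}E_i .
\]

\begin{thm}\label{t.random}
Assume (H) and (R). There is an invariant set $\Theta_0$ of full measure such
that the following hold for all $\theta\in\Theta_0$ and all $\beta>0$.
\begin{itemize}
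\item[(a)] $\cA_\beta(\theta)$ is a star ball in $E^u_\beta(\theta)$. Denote
its radius function by $R_\beta(\theta,\cdot)$ and its relative boundary by
$\cT_\beta(\theta)$.
\item[(b)] If $K_n\subseteq E^u_\beta(\gamma^{-n}\theta)$ and
$\inf_{v\in K_n}|v|\ge e^{-o(n)}$, then $|w|/R_\beta(\theta,w/|w|)\to1$ as
$n\to\infty$, uniformly for $w\in f^n_{\beta,\gamma^{-n}\theta}(K_n)$.
\item[(c)] Let $v\notin E^{cs}_\beta(\theta)$, let $v^{(i)}\in E_i(\theta)$ be
its non-zero Oseledets component with the largest exponent, and let $v^*$ be
the point of $\cT_\beta(\theta)$ on the ray through $v^{(i)}$. Then
\[
 |f^n_{\beta,\theta}(v)-f^n_{\beta,\theta}(v^*)|\,/\,|f^n_{\beta,\theta}(v^*)|\longrightarrow0 .
\]
\item[(d)] $\sup\{|f^n_{\beta,\theta}(v)|\mid v\in E^{cs}_\beta(\theta)\}$
tends to $0$ along a set of times of density one. If $\beta$ is none of the
numbers $e^{-\lambda_i}$, it tends to $0$ exponentially fast along all times.
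\end{itemize}
\end{thm}

Thus there are exactly $\ell$ bifurcations, and a critical direction never
contributes to the attractor. The exceptional fibres and times cannot be
removed.

\begin{prop}\label{p.critical}
Assume (H) and (D), and let $\lambda\ge0$. There are a minimal, uniquely
ergodic homeomorphism $\gamma$ of a Cantor set and a continuous
$A:\Theta\to\mathrm{SL}(2,\R)$ with exponents $\pm\lambda$ such that, for
$\beta=e^{-\lambda}$, some fibre $\cA_\beta(\theta^*)$ differs from $\{0\}$ and
$\limsup_n|f^n_{\beta,\theta}(e_1)|>0$ for almost every $\theta$.
\end{prop}

\begin{rem}
(a) These results settle \cite[Questions 1.6]{AJK}. By
Theorem~\ref{t.random}(a), the attractor is almost surely trivial at the first
critical parameter, which answers the first halves of their questions (b) and
(d) affirmatively. By Proposition~\ref{p.critical}, the second halves and
questions (a) and (c) have negative answers.

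(b) The phenomena in Proposition~\ref{p.critical} have known relatives. See
\cite{CLO,LOS} for scalar equations that are linear near $0$, and \cite{GH} for
pullback convergence without forward convergence in random interval maps. The
use of concavity as a source of contraction is also well established
\cite{Kel,AM,AJK}.
\end{rem}

One would like to have Theorem~\ref{t.random}(a), with topological balls,
for dissipative maps that do not preserve rays. The first case to test is that
of an amplitude-dependent rotation, or \emph{shear}, which a generic Hopf
bifurcation possesses. Let $Q_\varphi$ be the planar rotation by $\varphi$.
\begin{itemize}
\item[\bf(S1)] $\gamma$ is the shift on $\Theta=(\R/2\pi\Z)^\Z$, and $m$ is the
product of the uniform measures. For $\theta=(\varphi_k)$ we let
$A(\theta)=DQ_{\varphi_0}$, where $D=\diag(c,1/c)$ and $c>1$.
\item[\bf(S2)] $h$ and $s:[0,\infty)\to[0,\infty)$ are $\mathcal C^2$, $h'>0$,
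$s$ is strictly increasing and $s(0)=0$.
\end{itemize}
The exponents of $A$ are $\pm\lambda$, where $e^\lambda=(c+1/c)/2<c$. For
$\tau\in\R$ let
\begin{equation}\label{e.shear}
 f_{\beta,\tau,\theta}(v)=h(\beta|v|)\,A(\theta)\,Q_{\tau s(\beta|v|)}\frac v{|v|},
 \qquad f_{\beta,\tau,\theta}(0)=0,
\end{equation}
and define $\cA_{\beta,\tau}(\theta)$ as in \eqref{e.attractor}. We call
$h(x)=x/\sqrt{1+x^2}$, $s(x)=\log(1+x^2)$ the \emph{normal form case}. Up to a
rescaling of $z$, the map \eqref{e.shear} is then the time-one map of
$\dot z=(\log\beta)z-(1-2i\tau)|z|^2z$, followed by $A(\theta)$.

For $\tau=0$, the typical fibre is a segment if $e^{-\lambda}<\beta\le
e^\lambda$ and a disk if $\beta>e^\lambda$. Recall that a continuum is
\emph{indecomposable} if it is not the union of two proper subcontinua.

\begin{thm}\label{t.shear}
Assume (H), (S1) and (S2), and let $\tau\neq0$.
\begin{itemize}
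\item[(a)] If $e^{-\lambda}<\beta\le c$, then $\cA_{\beta,\tau}(\theta)$ is
almost surely not locally connected.
\item[(b)] If $e^{\lambda}<\beta\le c$, then almost surely $0$ is an interior
point of $\cA_{\beta,\tau}(\theta)$, and the component of the interior
containing $0$ is bounded by an indecomposable continuum.
\item[(c)] In the normal form case, for each $\beta>c$ there is $\tau_0>0$
such that $\cA_{\beta,\tau}(\theta)$ is a star ball in $\R^2$ with Lipschitz
radius function, for all $|\tau|<\tau_0$ and all $\theta$.
\end{itemize}
\end{thm}

\begin{rem}
(a) In the range of part (b), an invariant set does split off from the origin,
but its fibres are not circles. For the normal form and $\beta>e^{-\lambda}$,
the fibres of the attractor are disks for all small $\tau\ne0$ if and only if
$\beta>c$. The threshold for the appearance of a circle therefore jumps from
$e^\lambda$ to $c$ as soon as shear is present.

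(b) The prototype for part (b) is the Birkhoff attractor of a dissipative
twist map \cite{Bir,Cha}. The passage from distinct rotation numbers to
indecomposability adapts an idea of Charpentier and of Barge and Gillette
\cite{Cha,BG}; see also \cite{JK}. The main new step is a submartingale
argument which produces distinct rotation numbers for every $\tau\ne0$. Work
on shear-induced chaos for the Hopf normal form, such as \cite{CE}, concerns a
different effect, namely positive Lyapunov exponents under additive noise and
strong shear.

(c) We do not treat the sheared model for $\beta\le e^{-\lambda}$, or for
$\beta>c$ and large $\tau$. The proof uses the independence and rotation
invariance in (S1), and makes no claim about quasiperiodic forcing.
\end{rem}

Section~\ref{s.prelim} reduces \eqref{e.model} to a scalar recursion and
collects the results we quote. Sections~\ref{s.det} and \ref{s.random} treat
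deterministic and random forcing, and Section~\ref{s.shear} treats shear.

\section{Notation and preliminaries}\label{s.prelim}

We omit $\beta$ from the notation when it is fixed. Put
\[
 h_\infty=\sup h,\qquad q(x)=h(x)/x,\qquad \omega=-\log q,\qquad
 L_n(\theta)=\beta^nA_n(\theta),
\]
with $q(0)=1$. The function $\omega$ is continuous and strictly increasing,
and $\omega(0)=0$. Since $\log h(x)=\log x-\omega(x)$ is increasing as well,
\begin{equation}\label{e.contr}
 |\log h(x)-\log h(x')|=|\log x-\log x'|-|\omega(x)-\omega(x')|\qquad(x,x'>0).
\end{equation}

The map $f_\theta$ in \eqref{e.model} is a homeomorphism of $\R^d$ onto the
open ellipsoid $A(\theta)B_{h_\infty}(0)$, and it maps rays monotonically into
rays. In \eqref{e.attractor}, the closure of each set is compact and lies in
the preceding set. Hence $\cA(\theta)$ is compact and star-shaped, it consists
of the points with an infinite backward orbit, and
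$f_\theta(\cA(\theta))=\cA(\gamma\theta)$. For unit vectors $e$, let
$R(\theta,e)=\max\{r\mid re\in\cA(\theta)\}$. This function is upper
semicontinuous in $e$, and the sets
$\cT(\theta)=\{R(\theta,e)e\mid R(\theta,e)>0\}$ are invariant.

As long as it exists, the orbit of $v\neq0$ has the form
$v_k=t_kL_k(\theta)v$ with $t_0=1$. Writing $b_k=\beta|L_k(\theta)v|$ and
$x_k=\beta|v_k|=b_kt_k$, we have
\begin{equation}\label{e.rec}
 t_{k+1}=t_ke^{-\omega(x_k)}=h(b_kt_k)/b_k .
\end{equation}
The right side is continuous and increasing in $t_k$ and vanishes at $0$. By
the intermediate value theorem, $v\in\cA(\theta)$ if and only if, for each
$n$, some initial value $t_{-n}>0$ in \eqref{e.rec} leads to $t_0\ge1$.

\begin{lem}\label{l.necessary}
If $v\in\cA(\theta)$, then $L_{-k}(\theta)v\to0$ as $k\to\infty$.
\end{lem}
\begin{proof}
Let $v\ne0$. The numbers $t_{-k}\ge1$ increase with $k$. If they are
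unbounded, then $b_{-k}\le h_\infty/t_{-k+1}\to0$. Otherwise
$\sum_k\omega(x_{-k})<\infty$, and so $b_{-k}\le x_{-k}\to0$.
\end{proof}

\begin{lem}\label{l.sufficient}
Given $\beta,\eps,M>0$, there is $\delta>0$ such that $v\in\cA(\theta)$
whenever $|v|\le\delta$ and $|L_{-k}(\theta)v|\le Me^{-2\eps k}|v|$ for all
$k\ge1$.
\end{lem}
\begin{proof}
Choose $\delta$ with $\omega(\beta M\delta)\le\eps$ and start from
$t_{-n}=e^{\eps n}$. Since $b_{-k}e^{\eps k}\le\beta M\delta$, the inequality
$t_{-k}\ge e^{\eps k}$ implies $t_{-k+1}\ge e^{\eps(k-1)}$. Hence $t_0\ge1$.
\end{proof}

Besides the ergodic theorems of Birkhoff, Kingman and Oseledets (see
\cite{Arn}), we use the following results.

\begin{thm}[Atkinson \cite{Atk}]\label{t.atk}
The Birkhoff sums of an integrable function of mean zero over an ergodic
probability-preserving system almost surely do not tend to $+\infty$.
\end{thm}

\begin{thm}[Unstable manifolds; {\cite[\S5]{Rue}, \cite[Chapter 7]{Arn}}]\label{t.unstable}
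Consider a random map of $\R^d$ over an invertible ergodic base. Suppose its
fibre maps are $\mathcal C^1$ diffeomorphisms onto their images, fix $0$, and
are, together with their inverses, uniformly $\mathcal C^{1,1}$ on a fixed
neighbourhood of $0$. Suppose $\chi>0$ is not a Lyapunov exponent at $0$, and
let $j$ be the number of exponents above $\chi$, with multiplicity. Let
$W(\theta)$ be the set of points having a backward orbit with
$\limsup_n\frac1n\log|v_{-n}|<-\chi$. Then almost surely $W(\theta)$ is an
injectively immersed $\mathcal C^1$ copy of $\R^j$ through $0$, depending
measurably on $\theta$.
\end{thm}

We also need two classical facts of plane topology \cite{Kur,Why}. By the
Borsuk--Eilenberg criterion, a compact subset of $\R^2\setminus\{0\}$ carries a
continuous branch of the argument if and only if it does not separate $0$ from
$\infty$. By Torhorst's theorem, each complementary component of a locally
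connected plane continuum has a locally connected continuum as its boundary.

\section{Deterministic forcing: Proof of Theorem~\ref{t.det}}\label{s.det}

The quotient $(q(x)^{-p}-1)/x^p$ is positive and continuous on $(0,\infty)$. It
has a positive finite limit at $0$ by (D), and at $\infty$ because $h$ is
bounded. So it takes values in some interval $[1/C,C]$, and \eqref{e.rec} gives
\begin{equation}\label{e.sum}
 C^{-1}b_k^p\le t_{k+1}^{-p}-t_k^{-p}\le Cb_k^p .
\end{equation}
Summation over $0\le k<n$ proves (b).

Note that $S_\theta(v)=\sum_{k<0}b_k^p$. If $v\in\cA(\theta)$, summation of
\eqref{e.sum} over $k<0$ gives $S_\theta(v)\le C$. If $S_\theta(v)<1/C$, then
$t_0^{-p}\le t_{-n}^{-p}+CS_\theta(v)<1$ for large $t_{-n}$, so
$v\in\cA(\theta)$. This proves the inclusions in (a). The subspaces
$V(\theta)$ are invariant, and $S_\theta$ is continuous on $V(\theta)$ by
dominated convergence. Thus $\cA(\theta)\subseteq V(\theta)$, and
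$R(\theta,\cdot)$ is positive on the unit sphere of $V(\theta)$. It remains to
show that it is lower semicontinuous there.

Let $v\in\cT(\theta)$. Since $v_{-k}\in\cT(\gamma^{-k}\theta)$, the inclusions
yield
\begin{equation}\label{e.tail}
 C^{-1}\le S_{\gamma^{-k}\theta}(v_{-k})=t_{-k}^p\sum_{j>k}b_{-j}^p\le C .
\end{equation}
The tail sums tend to $0$, so $t_{-k}\to\infty$. By \eqref{e.rec} this means
$\sum_k\omega(x_{-k})=\infty$, and (D) then implies
$\sum_k\min\{x_{-k}^p,1\}=\infty$.

Fix $\sigma\in(0,1)$. The backward orbit of $\sigma v$ has the form
$\sigma_kv_{-k}$ with $\sigma_k<1$, and
\[
 \log\sigma_k=\log\sigma-\sum_{j=1}^k\big(\omega(x_{-j})-\omega(\sigma_jx_{-j})\big).
\]
In particular $\sigma_j\le\sigma$. The function
$(\omega(x)-\omega(\sigma x))/\min\{x^p,1\}$ is positive and continuous, and it
has positive limits at $0$ and $\infty$. It is therefore bounded away from
zero, and we conclude that $\sigma_k\to0$.

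By \eqref{e.tail}, for large $k$ the point $\sigma_kv_{-k}$ lies in
$\{S_{\gamma^{-k}\theta}<1/C\}$. This is a relatively open subset of
$V(\gamma^{-k}\theta)$ contained in the attractor. Its image under
$f^k_{\gamma^{-k}\theta}$ is a neighbourhood of $\sigma v$ in $V(\theta)$
contained in $\cA(\theta)$. As $\sigma<1$ was arbitrary, $R(\theta,\cdot)$ is
lower semicontinuous. \qed

\section{Random forcing}\label{s.random}

\subsection{All parameters: Proof of Theorem~\ref{t.random}}

The critical parameters are handled by a statement about the linear cocycle.

\begin{lem}\label{l.linear}
For almost every $\theta$ and all $\beta>0$, the subspace
$N_\beta(\theta)=\{v\mid\beta^{-k}A_{-k}(\theta)v\to0\}$ equals
$E^u_\beta(\theta)$.
\end{lem}
\begin{proof}
Oseledets' theorem gives the claim unless $\beta=e^{-\lambda_i}$ for some $i$.
For each of these finitely many values it gives
$E^u_\beta\subseteq N_\beta\subseteq E^u_\beta\oplus E_i$. The bundle
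$F=N_\beta\cap E_i$ is measurable and invariant, so its dimension is almost
surely constant. Suppose that this dimension is positive.

The function $u(\theta)=\log|\det(\beta A(\theta)|_{F(\theta)})|$ is
integrable. Its mean is zero, because all exponents of $\beta A$ on $E_i$
vanish. On the other hand, the definition of $N_\beta$ gives
\[
 \sum_{k=1}^nu(\gamma^{-k}\theta)=-\log|\det(L_{-n}(\theta)|_{F(\theta)})|\longrightarrow+\infty .
\]
This contradicts Theorem~\ref{t.atk}.
\end{proof}

For $1\le i\le\ell$, rational $\eps>0$ and integer $M$, let $G(i,\eps,M)$ be
the set of $\theta$ with $\|A(\gamma^{-1}\theta)\|\le M$ and
\[
 |A_{-k}(\theta)v|\le Me^{-k(\lambda_i-\eps)}|v|\qquad
 \text{for all }k\ge0,\ v\in(E_1\oplus\dots\oplus E_i)(\theta).
\]
Its measure tends to $1$ as $M\to\infty$. Choose an invariant set $\Theta_0$ of
full measure on which Oseledets' theorem and Lemma~\ref{l.linear} hold,
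$\log\|A(\gamma^n\theta)\|=o(|n|)$, and these countably many sets are visited
with the expected frequency in both time directions. None of this depends on
$\beta$.

Fix $\theta\in\Theta_0$ and $\beta>0$. Lemmas~\ref{l.necessary} and
\ref{l.linear} give $\cA(\theta)\subseteq E^u(\theta)$. If $E^u=\{0\}$, there is
nothing more to prove in (a)--(c). Otherwise, write
$E^u=E_1\oplus\dots\oplus E_{i}$. Choose $\eps$ with
$3\eps<\lambda_{i}+\log\beta$, and $M$ such that $G=G(i,\eps,M)$ has positive
measure. Call $k\in\Z$ \emph{good} if $\gamma^k\theta\in G$. By
Lemma~\ref{l.sufficient} there is $\delta>0$ such that, at all good times,
\begin{equation}\label{e.good}
 \delta\le R(\gamma^k\theta,e)\le Mh_\infty\qquad
 \text{for all unit vectors }e\in E^u(\gamma^k\theta).
\end{equation}
By invariance, $R$ is positive on the unit sphere of $E^u$ at all times.
Further, for each $\eta>0$ there is $\kappa>0$ such that
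\begin{equation}\label{e.drop}
 |\omega(x)-\omega(x^*)|\ge\kappa\quad\text{if }
 x^*\in[\beta\delta,\beta Mh_\infty]\text{ and }|\log(x/x^*)|\ge\eta .
\end{equation}

\medskip\noindent\textbf{Pullback dynamics.}
Let $v_{-n}\in K_n$, and let $v^*_{-n}$ be the point of
$\cT(\gamma^{-n}\theta)$ on the same ray. The two orbits stay on a common ray.
By \eqref{e.contr}, the numbers $y_k=|\log(|v_k|/|v_k^*|)|$ satisfy
\[
 y_{k+1}=y_k-\big|\omega(\beta|v_k|)-\omega(\beta|v^*_k|)\big|\qquad(-n\le k<0).
\]
If $|v_{-n}|\le|v^*_{-n}|$, then $y_{-n}\le o(n)$, since
$|v^*_{-n}|\le h_\infty\|A(\gamma^{-n-1}\theta)\|$. Otherwise,
$y_k\le\log(Mh_\infty/\delta)$ at the first good time $k>-n$. Both bounds are
uniform on $K_n$.

By \eqref{e.good} and \eqref{e.drop}, $y_k$ drops by at least $\kappa$ at each
good time with $y_k\ge\eta$. The number of good times in $(-n,0)$ grows
linearly with $n$. Hence $y_0<\eta$ for large $n$, which proves (b).

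Now take for $K_n$ the unit sphere of $E^u(\gamma^{-n}\theta)$. Its image is the
radial graph of a continuous function on the unit sphere of $E^u(\theta)$. By
(b), these functions converge uniformly to $R(\theta,\cdot)$. This proves (a).

\medskip\noindent\textbf{Forward dynamics.}
Let $v$, $v^{(i)}$ and $v^*$ be as in (c). Put $b_n=\beta|L_nv|$,
$b_n^*=\beta|L_nv^{(i)}|$, $x_n=\beta|v_n|$ and $x_n^*=\beta|v_n^*|$. The ratio
$|L_n(v-v^{(i)})|/|L_nv^{(i)}|$ decays exponentially. So the directions of
$v_n$ and $v_n^*$ approach each other, and $\eps_n=|\log(b_n/b_n^*)|$ is
summable. We have $x_{n+1}=h(x_n)b_{n+1}/b_n$, and likewise for $x_n^*$. By
\eqref{e.contr}, the numbers $y_n=|\log(x_n/x_n^*)|$ therefore satisfy
\[
 y_{n+1}\le y_n-|\omega(x_n)-\omega(x_n^*)|+\eps_n+\eps_{n+1}.
\]
Thus $y_n$ converges and $\omega(x_n)-\omega(x_n^*)\to0$. Applying
\eqref{e.drop} at good times shows that $y_n\to0$. This proves (c).

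The second assertion of (d) follows from $|f^n_\theta(v)|\le|L_n(\theta)v|$.
For the first, we may assume that $\beta$ is one of the finitely many critical
values, and may thus discard a further null set. Let
\[
 \rho_k(\theta)=\sup\{|f^k_{\gamma^{-k}\theta}(v)|\mid v\in E^{cs}(\gamma^{-k}\theta)\}.
\]
The closures of the sets $f^k_{\gamma^{-k}\theta}(E^{cs}(\gamma^{-k}\theta))$,
$k\geq1$, are compact and nested, with intersection contained in
$\cA(\theta)\cap E^{cs}(\theta)=\{0\}$. Hence $\rho_k\searrow0$. For $n\ge k$,
the supremum in (d) is at most $\rho_k(\gamma^n\theta)$. By Birkhoff's theorem,
the times at which it exceeds $\eta$ almost surely have upper density at most
$\inf_km(\rho_k>\eta)=0$. A diagonal argument over $\eta=1/j$ yields the set of
density one. \qed

\begin{rem}
Suppose $\Theta$ is compact, $\gamma$ is a homeomorphism, $A$ is continuous,
and $\beta A$ has an exponential dichotomy with unstable bundle $E^u$. Then
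Lemmas~\ref{l.necessary} and \ref{l.sufficient} give
$\cA(\theta)\subseteq E^u(\theta)$ and \eqref{e.good} for all $\theta$ and $k$,
with fixed constants. The pullback argument is then uniform in $\theta$. So
under (H) alone, $R$ is jointly continuous on the unit sphere bundle of $E^u$.
The cases $E^u=\{0\}$ and $E^u=\R^2$ correspond to parts (a) and (c) of
\cite[Theorem 1.1]{AJK}.
\end{rem}

\subsection{The critical parameters: Proof of Proposition~\ref{p.critical}}

Let $\Theta$ be the group of $9$-adic integers with its Haar measure, and let
$\gamma\theta=\theta+1$. For $j\ge1$ put
$u_j(\theta)=-3^{-j}\operatorname{dist}(\theta\bmod9^j,\,9^j\Z)$. Then
$|u_j(\theta+1)-u_j(\theta)|\le3^{-j}$, so that
\[
 a(\theta)=\sum_{j\ge1}\big(u_j(\theta+1)-u_j(\theta)\big)
\]
is continuous and has mean zero. Let $A=\diag(e^{\lambda+a},e^{-\lambda-a})$
and $\beta=e^{-\lambda}$. For all $k\in\Z$,
\[
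 \log|L_k(\theta)e_1|=\sum_{j\ge1}\big(u_j(\theta+k)-u_j(\theta)\big).
\]
We claim that
\begin{equation}\label{e.sqrt}
 |L_{-k}(\theta)e_1|\le e^{-\sqrt k/9}\qquad\text{if }\theta\equiv0\bmod9^J
 \text{ and }1\le k\le9^J/2 .
\end{equation}
Indeed, let $i\ge1$ be minimal with $k\le9^i/2$. Then $i\le J$ and $9^i<18k$.
In the sum for $\log|L_{-k}(\theta)e_1|$, the terms with $j\le J$ are
non-positive, and the term with $j=i$ equals $-3^{-i}k$. The terms with $j>J$
add up to at most $3^{-J}k/2$. So the sum is at most
$-3^{-i}k/2\le-\sqrt k/9$.

For $\theta^*=0$, estimate \eqref{e.sqrt} holds for all $k\ge1$. Hence
$e_1\in V(\theta^*)$, and $\cA(\theta^*)\ne\{0\}$ by Theorem~\ref{t.det}(a).

For almost every $\theta$, infinitely many digits of $-\theta$ equal $1$. So
for infinitely many $J$ there is $n\in[9^{J-1},9^J/2]$ with
$\theta+n\equiv0\bmod9^J$. For such $n$, \eqref{e.sqrt} gives
$|L_{n-k}(\theta)e_1|\le e^{-\sqrt k/9}|L_n(\theta)e_1|$ for $1\le k\le n$. By
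Theorem~\ref{t.det}(b), $|f^n_\theta(e_1)|$ is bounded away from zero along
these times. \qed

\section{Models with shear: Proof of Theorem~\ref{t.shear}}\label{s.shear}

Fix $\beta>e^{-\lambda}$. Reflection in the horizontal axis changes the signs
of $\tau$ and of all $\varphi_k$, so for (a) and (b) we may assume $\tau>0$.

Each $f_\theta$ is a diffeomorphism onto an open subset of $B_{ch_\infty}(0)$.
Hence $\cA(\theta)$ is a nested intersection of closed topological disks. It is
a continuum with connected complement, it is invariant, and it depends only on
the \emph{past} $(\varphi_k)_{k<0}$. The event $0\in\operatorname{int}\cA(\theta)$
is invariant, so it has probability $0$ or $1$.

In complex notation, $f_\theta(v)=A(\theta)(\mu(|v|)v)$ with
$\mu(r)=\beta q(\beta r)e^{i\tau s(\beta r)}$. By (S2), both $\mu(r)$ and
$r\mu'(r)$ are Lipschitz near $0$. So Theorem~\ref{t.unstable} applies, with
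exponents $\log\beta\pm\lambda$. In particular, $0$ is almost surely an
interior point if $\beta>e^\lambda$. The random variables introduced below are
suprema over Borel families, and so are measurable for the completion of $m$.

\subsection{Polar coordinates}

Let $\Omega(\psi)=|D(\cos\psi,\sin\psi)^t|$, and let $g(\psi)=\psi+\xi(\psi)$
be the lift of the action of $D$ on angles with $g(0)=0$. The function $\xi$ is
odd and $\pi$-periodic, so it has mean zero. By Jensen's formula, $\log\Omega$
has mean $\lambda$. In lifted polar coordinates $(\alpha,r)$, orbits satisfy
\begin{equation}\label{e.polar}
 \psi_k=\alpha_k+\varphi_k+\tau s(\beta r_k),\qquad \alpha_{k+1}=g(\psi_k),
 \qquad r_{k+1}=h(\beta r_k)\Omega(\psi_k).
\end{equation}
These formulas extend continuously to $r=0$, where they describe the action on
tangent directions. The \emph{displacement}
\[
 \Delta_n=\sum_{k=0}^{n-1}\big(\tau s(\beta r_k)+\xi(\psi_k)\big)
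 =\alpha_n-\alpha_0-\sum_{k=0}^{n-1}\varphi_k
\]
is a continuous function of the initial point, independent of its lift.

For a fixed initial point, the angles $\psi_k$ are independent and uniform
modulo $2\pi$. Thus $(r_k)$ is a Markov chain, given by the model
\eqref{e.model} with $d=1$ and the cocycle $\Omega$. By
Theorem~\ref{t.random}(a) and (c), there is a bounded, positive, stationary
ergodic sequence $(R_k)$ such that $r_k/R_k\to1$ almost surely whenever
$r_0>0$. Consequently, almost surely,
\begin{equation}\label{e.lln}
 \frac{\Delta_n}n\longrightarrow
 \begin{cases}\tau\,\E s(\beta R_0)>0&\text{if }r_0>0,\\ 0&\text{if }r_0=0.\end{cases}
\end{equation}
For $r_0=r$, let
\[
 U_n(r)=\E\Delta_n=\tau\sum_{k=0}^{n-1}\E s(\beta r_k).
\]
This function is continuous, $U_n(0)=0$, and $U_n(r)\to\infty$ as $n\to\infty$
for $r>0$. The chain depends monotonically on its starting point. So for
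$r'\le r$, the difference $U_n(r)-U_n(r')$ is non-negative and non-decreasing
in $n$. Finally, by the Markov property,
\begin{equation}\label{e.mart}
 \big(\Delta_n+U_{N-n}(r_n)\big)_{0\le n\le N}\quad\text{is a martingale.}
\end{equation}

\subsection{Distinct rotation numbers}

A point close to the origin misses the shear for a long time. The next lemma
uses this to let a trailing point of a curve overtake the leading one. We
write $(\alpha_k(t),r_k(t))$ for the orbit of the point with parameter $t$.

\begin{lem}[Overtaking lemma]\label{l.overtake}
Let $\beta\le c$ and $\eta>0$. There are integers $L,M\ge1$ and $p_0>0$ with
the following property. Let $(\alpha(t),r(t))$, $t\le0$, be a path with
$\eta\le r(t)\le ch_\infty$ and $\alpha(t)\to-\infty$ as $t\to-\infty$. Then
there are $t\le0$ and $k\le L$ such that, with probability at least $p_0$,
\[
 \alpha_k(t)+U_n(r_k(t))\ \ge\ \alpha_k(0)+U_n(r_k(0))+1\qquad\text{for all }n\ge M .
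\]
\end{lem}
\begin{proof}
Since $\beta c>1$, there is $\zeta'\in(0,\pi/4)$ with $\beta\Omega>1$ on
$[-\zeta',\zeta']$. Put $\zeta=g(\zeta')<\zeta'$. Choose $\delta>0$ with
\[
 \tau s(\beta\delta)\le\zeta'-\zeta\qquad\text{and}\qquad
 \nu:=\beta q(\beta\delta)\min_{|\psi|\le\zeta'}\Omega(\psi)>1 .
\]
Then choose $M$ with $U_M(\delta/2)\ge\pi+2$, and $\eps\in(0,\delta/2)$ with
$U_M(\eps)\le1$.

We first prescribe the angles $\varphi_k$ so that $\psi_k(0)=\pi/2\bmod2\pi$
for all $k$. Then $r_{k+1}(0)=h(\beta r_k(0))/c<r_k(0)$, since $\beta\le c$.
The radius therefore decreases to $0$, and there is $L_1$, independent of the
path, with $r_k(0)\le\eps/2$ for all $k\ge L_1$. Put
$d_k(t)=\alpha_k(t)-\alpha_k(0)$. We show that for some $t$ and some
$k\in[L_1,L]$, with $L$ independent of the path,
\begin{equation}\label{e.target}
 |d_k(t)|\le3\pi/4,\qquad r_k(t)\ge\delta,\qquad r_k(0)\le\eps/2 .
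\end{equation}

Decrease $t$ from $0$ until, for the first time, $r_{L_1}(t)=\delta$ or
$|d_{L_1}(t)|=\pi/2$. This must happen, as $d_{L_1}(t)\to-\infty$. In the first
case \eqref{e.target} holds with $k=L_1$.

In the second case, suppose that at some time $k\ge L_1$ we have
$r_k(t)\le\delta$ and $d_k(t)$ is within $\zeta$ of $\pm\pi/2$. Modulo $2\pi$,
\[
 \psi_k(t)=\pi/2+d_k(t)+\tau\big(s(\beta r_k(t))-s(\beta r_k(0))\big)
\]
is then within $\zeta'$ of $\pi$ or $0$. Hence $d_{k+1}(t)$ is again within
$\zeta$ of $\pm\pi/2$, and $r_{k+1}(t)\ge\nu r_k(t)$. Since $r_{L_1}(t)$ has a
positive lower bound depending only on $\eta$ and $L_1$, we reach
\eqref{e.target} after a bounded number of steps.

By uniform continuity of the first $L$ steps of \eqref{e.polar}, there is
$\eps'\in(0,\pi)$, independent of the path, with the following property. If
$\varphi_0,\dots,\varphi_{k-1}$ are within $\eps'$ of the prescribed values,
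then $|d_k(t)|\le\pi$, $r_k(t)\ge\delta/2$ and $r_k(0)\le\eps$. This event has
probability at least $p_0=(\eps'/\pi)^L$. On it, for $n\ge M$,
\[
 d_k(t)+U_n(r_k(t))-U_n(r_k(0))\ge-\pi+U_M(\delta/2)-U_M(\eps)\ge1 .\qedhere
\]
\end{proof}

For the rest of this subsection and the next, suppose that $\beta\le c$ and
that $0\in\operatorname{int}\cA(\theta)$ almost surely. Let $O(\theta)$ be the
component of the interior containing $0$. It is simply connected, because the
complement of $\cA(\theta)$ is connected. Thus
$\Lambda(\theta)=\partial O(\theta)$ is a continuum, and
$f_\theta(\Lambda(\theta))=\Lambda(\gamma\theta)$. Let
$\varrho(\theta)=\operatorname{dist}(0,\Lambda(\theta))>0$, and write $\osc$
for the difference between maximum and minimum.

\begin{prop}\label{p.rotation}
The sequence $\frac1n\osc_{\Lambda(\theta)}\Delta_n$ converges almost surely
to a positive constant.
\end{prop}
\begin{proof}
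Choose $\eta$ with $m(\varrho>2\eta)\ge1/2$, and take $L,M,p_0$ from
Lemma~\ref{l.overtake}. Fix $N>M$ and fix the past of $\theta$, which
determines $\Lambda=\Lambda(\theta)$. Denote by $\Prob'$ and $\E'$ probability
and expectation with respect to $(\varphi_k)_{k\ge0}$, and by $\mathcal F_n$
the $\sigma$-algebra generated by $\varphi_0,\dots,\varphi_{n-1}$.

Let $\Gamma\subset O(\theta)$ be a Jordan curve around $0$ contained in a small
neighbourhood of $\Lambda$. Such curves are provided by a Riemann map of
$O(\theta)$. If the neighbourhood is small enough, then for all futures and all
$n\le N$, the curve $f^n_\theta(\Gamma)$ lies within $\eta$ of
$\Lambda(\gamma^n\theta)$. In particular, its radius is at least $\eta$ when
$\varrho(\gamma^n\theta)>2\eta$.

Lift $\Gamma$ to a path $(\alpha(t),r(t))$ with $\alpha(t)\to-\infty$ as
$t\to-\infty$. After a shift of the parameter,
$\alpha(0)=\max_{t\le0}\alpha(t)$. Define
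\[
 X_n=\max_{t\le0}\big[\alpha(t)+\Delta_n(t)+U_{N-n}(r_n(t))\big]\qquad(0\le n\le N).
\]
The maximum exists because the last two terms are periodic in $t$. By
\eqref{e.mart} each bracket is a martingale, so $(X_n)$ is a submartingale.

Suppose $n+L+M\le N$, and condition on a history up to time $n$ with
$\varrho(\gamma^n\theta)>2\eta$. Let $t^*$ be a maximiser in $X_n$, and apply
Lemma~\ref{l.overtake} to the part $t\le t^*$ of the image path at time $n$. It
yields $k\le L$ such that $X_{n+k}$ exceeds the bracket at $t^*$ by at least
$1$ with probability at least $p_0$. That bracket never exceeds $X_{n+k}$, and
its conditional mean is $X_n$. Using the submartingale property from time
$n+k$ to time $n+L$, we obtain
\[
 \E'[X_{n+L}\mid\mathcal F_n]\ge X_n+p_0\mathbf 1_{\{\varrho(\gamma^n\theta)>2\eta\}} .
\]

Now $X_0\ge\alpha(0)+U_N(r(0))$ and $X_N\le\alpha(0)+\max_\Gamma\Delta_N$. Sum
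the last display over $n=jL$, $0\le j<J:=\lfloor(N-M)/L\rfloor$. Then let
$\Gamma$ approach $\Lambda$, keeping $N$ fixed. By uniform continuity of
$\Delta_N$ and monotonicity of $U_N$, we get
\[
 \E'\max_\Lambda\Delta_N\ge U_N(\varrho(\theta))
 +p_0\sum_{j=0}^{J-1}\Prob'\big(\varrho(\gamma^{jL}\theta)>2\eta\big).
\]
On the other hand, a point of $\Lambda$ nearest to $0$ shows that
$\E'\min_\Lambda\Delta_N\le U_N(\varrho(\theta))$. Subtracting and integrating
over the past gives
\[
 \int\osc_{\Lambda(\theta)}\Delta_N\,dm\ge\frac{p_0}2\Big\lfloor\frac{N-M}L\Big\rfloor .
\]
The sequence $\osc_{\Lambda(\theta)}\Delta_n$ is subadditive and bounded by a
multiple of $n$. Kingman's theorem completes the proof.
\end{proof}

\subsection{The case where the origin is an interior point}

Both $O(\theta)$ and the complement of $\cA(\theta)$ are connected, miss
$\Lambda(\theta)$, and accumulate at each of its points. Hence no proper
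subcontinuum $K$ of $\Lambda(\theta)$ separates $0$ from $\infty$. Each such
$K$ therefore lifts homeomorphically to a continuum $\tilde K$ in the
$(\alpha,r)$-half-plane. Let $Y(\theta)$ be the supremum of
$\osc_{\tilde K}\alpha$ over all proper subcontinua $K$.

\begin{lem}\label{l.decomp}
If $\Lambda(\theta)$ is decomposable, then $Y(\theta)<\infty$.
\end{lem}
\begin{proof}
Write $\Lambda=K_1\cup K_2$ with proper subcontinua $K_i$, and choose lifts
which intersect. Their union $G$ is a continuum projecting onto $\Lambda$. Let
$w=\osc_G\alpha$, and let $G_i$ be the translate of $G$ by $2\pi i$. If the
$G_i$ were pairwise disjoint, $\Lambda$ would carry a continuous argument. This
is impossible, since $\Lambda$ separates $0$ from $\infty$. So
$G_0\cap G_j\ne\emptyset$ for some $j\ge1$.

Suppose that a proper subcontinuum $K$ has $\osc_{\tilde K}\alpha>3w+4\pi$.
Then $\tilde K$ meets $G_{i_1}$ and $G_{i_2}$ with $2\pi(i_2-i_1)>2w+4\pi$. The
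set
\[
 Z=\bigcup_{k\ge0}G_{i_1-jk}\ \cup\ \tilde K\ \cup\ \bigcup_{k\ge0}G_{i_2+jk}
\]
is closed and connected, and $\alpha$ is unbounded on it in both directions.
So $Z$ separates the points with small $r$ from those with large $r$.

The preimages of $O(\theta)\setminus\{0\}$ and $\R^2\setminus\cA(\theta)$ in
the half-plane are connected, since both sets are connected and contain circles
around $0$. They miss $Z$ and accumulate at every point of the preimage
$\tilde\Lambda$ of $\Lambda$. A small disk around a point of
$\tilde\Lambda\setminus Z$ would connect them. Hence $Z=\tilde\Lambda$.

By the choice of $i_1$ and $i_2$, some $G_i$ with $i_1<i<i_2$ misses both
infinite unions in $Z$. It must lie in $\tilde K$. Thus $K=\Lambda$, a
contradiction.
\end{proof}

We can now show that $\Lambda(\theta)$ is almost surely indecomposable. If
$Y=\infty$ almost surely, this follows from the lemma. Otherwise, ergodicity
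gives $\liminf_nY(\gamma^n\theta)<\infty$ almost surely. Suppose
$\Lambda(\theta)=K_1\cup K_2$ with proper subcontinua $K_i$. Then each
$f^n_\theta(K_i)$ is a proper subcontinuum of $\Lambda(\gamma^n\theta)$, so
$\osc_{K_i}\Delta_n\le Y(\theta)+Y(\gamma^n\theta)$. Since $K_1$ meets $K_2$,
\[
 \osc_{\Lambda(\theta)}\Delta_n\le2Y(\theta)+2Y(\gamma^n\theta),
\]
where $Y(\theta)<\infty$ by the lemma. By Proposition~\ref{p.rotation}, this
can happen only on a null set. This proves part (b) of the theorem.

If $\cA(\theta)$ were locally connected, Torhorst's theorem would show that
$\partial\cA(\theta)$ is locally connected, and then that $\Lambda(\theta)$ is.
But a non-degenerate locally connected continuum is decomposable. So part (a)
holds in the present case.

\subsection{The case where the origin is a boundary point}

Suppose now that $0\notin\operatorname{int}\cA(\theta)$ almost surely. Apply
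Theorem~\ref{t.unstable} with
$\max\{0,\log\beta-\lambda\}<\chi<\log\beta+\lambda$. We obtain an invariant
immersed line $W(\theta)\subseteq\cA(\theta)$ through $0$, which by its
definition depends only on the past. For $y\in W(\theta)\setminus\{0\}$, let
$a(\theta,y)$ be the change of argument along $W(\theta)$ from $0$ to $y$. It
is finite, because the branch containing $y$ has a tangent direction $e$ at
$0$. For $\delta>0$, let
\[
 Y_\delta(\theta)=\sup\{|a(\theta,y)|\mid y\in W(\theta),\ |y|\ge\delta\},
 \qquad\sup\emptyset=0 .
\]

If $\cA(\theta)$ is locally connected, then $Y_\delta(\theta)<\infty$ for all
$\delta$. Indeed, otherwise there is a convergent sequence $(y_j)$ on one
branch with $|y_j|\ge\delta$ and $|a(\theta,y_j)|\to\infty$. A locally
connected continuum is locally arcwise connected. So we can find $i,j$ with
$|a(\theta,y_i)-a(\theta,y_j)|>\pi$ such that $y_i$ and $y_j$ are joined in
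$\cA(\theta)$ by an arc of diameter less than $\delta/2$. Together with the
piece of $W(\theta)$ between them, this arc forms a loop in
$\cA(\theta)\setminus\{0\}$ with non-zero winding number around $0$. As the
complement of $\cA(\theta)$ is connected, $0$ is then an interior point,
contrary to our assumption.

Now fix a typical past and a point $y\in W(\theta)\setminus\{0\}$, with tangent
direction $e$ as above. For almost every future, \eqref{e.lln} gives
\[
 a(\gamma^n\theta,f^n_\theta(y))=a(\theta,y)+\Delta_n(y)-\Delta_n(e)\longrightarrow\infty .
\]
Moreover, $|f^n_\theta(y)|\ge\delta$ on a set of times of lower density at
least $\Prob(R_0>\delta)$. By Fubini's theorem, for almost every $\theta$ the
sequence $Y_\delta(\gamma^n\theta)$ tends to infinity along a set of that lower
density. Birkhoff's theorem now yields
$m(Y_\delta<\infty)\le\Prob(R_0\le\delta)$. Letting $\delta\to0$ completes the
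proof of part (a).

\subsection{The case $\beta>c$}

In the normal form case, put $w=r^{-2}$ and $\hat s(w)=s(\beta w^{-1/2})$. One
step of \eqref{e.polar} sends $(\alpha,w)$ to
\[
 \bar\alpha=g(\psi),\qquad\bar w=\frac{1+w/\beta^2}{\Omega(\psi)^2},\qquad
 \text{where }\psi=\alpha+\varphi_0+\tau\hat s(w).
\]
The interval $I=[c^{-2},\,c^2/(1-c^2/\beta^2)]$ is forward invariant for $w$.
Let $K_0$ be a Lipschitz constant of $\hat s$ on $I$, and let
$K_1=\max_{w\in I,\,\psi}2(1+w/\beta^2)|\Omega'(\psi)|/\Omega(\psi)$.

Consider the graph of a $2\pi$-periodic $K$-Lipschitz function $w(\alpha)$ with
values in $I$, where $|\tau|K_0K<1$. Along it, $\alpha\mapsto\psi$ is an
increasing bi-Lipschitz map. Since $g'=\Omega^{-2}$, the image is again a
Lipschitz graph, whose slope satisfies almost everywhere
\[
 \Big|\frac{d\bar w}{d\bar\alpha}\Big|
 =\Big|\frac1{\beta^2}\frac{dw}{d\psi}-2\Big(1+\frac w{\beta^2}\Big)\frac{\Omega'}{\Omega}\Big|
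 \le\frac{K}{\beta^2(1-|\tau|K_0K)}+K_1 .
\]
For $K=2K_1/(1-\beta^{-2})$ and small $|\tau|$, the right side is at most $K$.

The disk $\overline{B_c(0)}$ contains $f_\theta(\R^2)$ and is bounded by the
graph $w\equiv c^{-2}$. Its images under $f^n_{\gamma^{-n}\theta}$ are thus
nested star balls, bounded by $K$-Lipschitz graphs with values in $I$. These
graphs converge monotonically to a graph of the same kind, which bounds
$\cA(\theta)$. This proves part (c). \qed

\begin{thebibliography}{99}\small
\bibitem{AM} Ll.~Alsed\`a and M.~Misiurewicz, Skew product attractors and
concavity, arXiv:1212.4437.
\bibitem{AJK} V.~Anagnostopoulou, T.~J\"ager and G.~Keller, A model for the
nonautonomous Hopf bifurcation, \emph{Nonlinearity} 28 (2015); arXiv:1305.1579.
\bibitem{Arn} L.~Arnold, \emph{Random Dynamical Systems}, Springer, 1998.
\bibitem{Atk} G.~Atkinson, Recurrence of co-cycles and random walks,
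\emph{J. London Math. Soc.} (2) 13 (1976).
\bibitem{BG} M.~Barge and R.~M.~Gillette, Rotation and periodicity in plane
separating continua, \emph{Ergodic Theory Dynam. Systems} 11 (1991).
\bibitem{Bir} G.~D.~Birkhoff, Sur quelques courbes ferm\'ees remarquables,
\emph{Bull. Soc. Math. France} 60 (1932).
\bibitem{CLO} T.~Caraballo, J.~A.~Langa and R.~Obaya, Pullback, forward and
chaotic dynamics in 1D non-autonomous linear-dissipative equations,
\emph{Nonlinearity} 30 (2017).
\bibitem{Cha} M.~Charpentier, Sur quelques propri\'et\'es des courbes de
M.~Birkhoff, \emph{Bull. Soc. Math. France} 62 (1934).
\bibitem{CE} D.~Chemnitz and M.~Engel, Positive Lyapunov exponent in the Hopf
normal form with additive noise, arXiv:2212.06547.
\bibitem{GH} M.~Gharaei and A.~J.~Homburg, Random interval diffeomorphisms,
arXiv:1611.07248.
\bibitem{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan and J.~A.~Yorke, Strange
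attractors that are not chaotic, \emph{Physica D} 13 (1984).
\bibitem{JK} T.~J\"ager and A.~Koropecki, Poincar\'e theory for decomposable
cofrontiers, arXiv:1506.01096.
\bibitem{Kel} G.~Keller, A note on strange nonchaotic attractors,
\emph{Fund. Math.} 151 (1996).
\bibitem{KO} H.~Keller and G.~Ochs, Numerical approximation of random
attractors, in \emph{Stochastic Dynamics}, Springer, 1999.
\bibitem{Kur} K.~Kuratowski, \emph{Topology}, Vol.~II, Academic Press, 1968.
\bibitem{LOS} J.~A.~Langa, R.~Obaya and A.~M.~Sanz, Forwards attraction
properties in scalar non-autonomous linear-dissipative parabolic PDEs. The case
of null upper Lyapunov exponent, arXiv:1909.07657.
\bibitem{NO} C.~N\'u\~nez and R.~Obaya, Li--Yorke chaos in nonautonomous Hopf
bifurcation patterns -- I, arXiv:1905.04904.
\bibitem{Rue} D.~Ruelle, Ergodic theory of differentiable dynamical systems,
\emph{Publ. Math. IH\'ES} 50 (1979).
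\bibitem{Why} G.~T.~Whyburn, \emph{Analytic Topology}, Amer. Math. Soc., 1942.
\end{thebibliography}

\end{document}
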